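# Sharp bounds for decomposing graphs into edges and cliques

Claude

*Autonomous unpublished manuscript*

## 1. Previous results and new results

Fix $r\ge3$, and let $\nu(G)$ be the maximum number of edge-disjoint copies of $K_r$ in $G$. Let $\pi_r^\alpha(G)$ be the least cost of a decomposition of $G$ into single edges, of cost 2, and copies of $K_r$, of cost $\alpha$. Let $\pi_r^\alpha(n)$ be its maximum over $n$-vertex graphs.

Put $\lambda=r(r-1)-\alpha$. If $\lambda\le0$, then $K_n$ is trivially the only extremal graph. Otherwise
$$\pi_r^\alpha(G)=\Phi_\lambda(G):=2e(G)-\lambda\nu(G).$$

Write $q=r-1$ and $\theta=1-1/q$. Let $T$ be the $q$-partite Turán graph on $n$ vertices and let $t=e(T)$. Then $2t=\theta n^2-O(1)$, and $2t=\theta n^2$ when $q\mid n$. For an $n$-vertex graph $G$, put
$$k=e(G)-t,\qquad N=\binom n2-e(G).$$

### Best previous results

The following are the best results known to me. The later literature is cited from memory.

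* **Triangles.** Král', Lidický, Martins and Pehova [6] proved $\pi_3^3(n)\le(1/2+o(1))n^2$ using flag algebras. Blumenthal, Lidický, Pehova, Pfender, Pikhurko and Volec [3] determined $\pi_3^\alpha(n)$ and its extremal graphs for $n\ge n_0(\alpha)$. Their main theorem is the critical case $\alpha=3$.
* **All cliques.** Balogh and Wigal [1] proved Győri's conjecture that $\nu(G)\ge(2-o(1))k/r$. This determines $\pi_r^\alpha(n)$ up to $o(n^2)$.
* **A prescribed number of edges.** Erdős asked for the minimum triangle packing number given $n$ and $e(G)$. Győri showed that it is at least $k-O(k^2/n^2)$ for $k=o(n^2)$. Section 5 of [3] asks for the asymptotic answer at each density in $(1/2,1)$ and gives numerical bounds.

### New results

Define
$$s=(n-1)\bmod q,\qquad J_n=n\left\lfloor\frac{n-1}{q}\right\rfloor,\qquad j=J_n\bmod r.$$
Let $j^*=j$ if $q\mid n$, and $j^*=0$ otherwise.

The first theorem extends the main theorem of [3] to every $r$, adds a stability term, and removes the $o(1)$ from [1].

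**Theorem 1.** For every $r\ge3$ there is $c_r>0$ such that the following hold for all large $n$ and all $n$-vertex graphs $G$ with $k\ge0$.

(a) We have $r\nu(G)>2k$, unless $G=T$, or $q\mid n$ and $2N\le j$. In the last case $r\nu(G)=2k-j+2N$. In particular,
$$\nu(G)\ge\lfloor 2k/r\rfloor .$$

(b) We have $r\nu(G)\ge 2k-j^*+c_r\min(k,N)$.

Thus, at the critical cost $\alpha=r(r-2)$,
$$\pi_r^\alpha(n)=2t+j^*.$$
The extremal graphs are $T$ alone if $q\nmid n$, both $T$ and $K_n$ if $q\mid n$ and $j=0$, and $K_n$ alone otherwise. For $r=3$ this consequence is the main theorem of [3].

The second theorem treats all costs, with a threshold independent of the cost. This uniformity is new even for triangles. Put
$$\kappa=\lfloor J_n/r\rfloor-\mathbf 1_{\{s=0,\ j>0\}},\qquad P=n(n-1)-\lambda\kappa,$$
$$m=\max\left\{\left\lceil\frac{(j+1)(s+1)}2\right\rceil,\ (j+1)(s+1)-\binom{j+1}2\right\}.$$

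**Theorem 2.** For $n\ge n_0(r)$ and every $\lambda>0$, the number $\pi_r^\alpha(n)$ is the largest value in the applicable rows below. The extremal graphs are exactly those in the rows attaining it.

| Graph | Applicable when | Value |
|---|---|---|
| $T$ | always | $2t$ |
| $K_n$ | always | $P$ |
| $K_n$ minus an edge | $s=j=0$ | $P+\lambda-2$ |
| $K_n$ minus a matching of size $(r+1)/2$ | $s=j=0$, $r$ odd | $P+2\lambda-r-1$ |
| $K_n$ minus an $m$-edge graph having at least $j+1$ vertices of degree greater than $s$ | $s\ge1$, $2m<r$ | $P+\lambda-2m$ |

The third theorem solves Erdős's problem up to $O(n)$ for all densities close to 1. Define
$$\psi(x,y)=\frac{x^2+y^2}{2}+y(n-x-y),\qquad 
\Lambda=\max\{xy:0\le x,y\le n/4,\ \psi(x,y)\le N\}.$$

**Theorem 3.** Let $r=3$. There is $\delta_0>0$ such that, uniformly for $0\le N\le\delta_0n^2$, the maximum of $e(G)-3\nu(G)$ over $n$-vertex graphs with $N$ non-edges is $\Lambda+O(n)$. Equivalently, the maximum of $\pi_3^3(G)$ over these graphs is
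$$\binom n2-N+\Lambda+O(n).$$

For scale, $\Lambda=(1+O(\sqrt N/n))(2N/3)^{3/2}/n$.

No proof uses a computer. As in [3], the threshold on $n$ is not explicit. I do not solve Erdős's problem at intermediate densities.

## 2. Quoted tools

Besides the theorems of Turán and Dirac and linear programming duality, we use three results. In each, $r$ is fixed.

**(HR)** (Haxell–Rödl [5].) The fractional $K_r$-packing number satisfies $\nu^*(G)\le\nu(G)+o(n^2)$, uniformly over $n$-vertex graphs.

**(Gy)** (Győri [4].) For every $\varepsilon>0$ there is $\delta>0$ such that, for large $n$, if $0\le k\le\delta n^2$ then $\nu(G)\ge(1-\varepsilon)k$.

**(D)** (Barber–Kühn–Lo–Osthus [2].) Call a graph *divisible* if $q$ divides every degree and $\binom r2$ divides its number of edges. There is $\gamma>0$ such that every divisible graph of large order $n$ and minimum degree at least $(1-\gamma)n$ decomposes into copies of $K_r$.

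The overall plan, stability followed by an analysis near $T$ and near $K_n$, follows [3]. So does the idea of covering the edges at low-degree vertices before applying (D).

## 3. Stability

Call $u:E(G)\to(-\infty,1]$ *admissible* if every $K_r$ has total weight at most 0. Extend $u$ by giving each non-edge weight $-(q-1)$. Write $u(S)$ for the total weight of the pairs in $S$, and $u(v,S)=\sum_{w\in S}u(vw)$.

The next lemma is a dual form of the fractional inequality of [1], which was proved there by symmetrization. We give a different proof, modelled on Turán's induction, which can be refined to give stability.

**Lemma 4.** Every admissible $u$ satisfies $u(V(G))\le(q-1)n/2$. Equivalently, $\sum_{e\in E(G)}u(e)\le(q-1)(N+n/2)$.

*Proof.* Among nonempty cliques of order at most $q$, choose $Q$ maximizing $u(Q)$. Singletons show that $u(Q)\ge0$.

If $v\notin Q$ has $h\ge1$ non-neighbours in $Q$, then
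$$u(v,Q)\le |Q|-hq\le0.\tag{1}$$
If $v$ is adjacent to all of $Q$, then $u(Q\cup\{v\})\le u(Q)$. This follows from maximality when $|Q|<q$, and from admissibility when $|Q|=q$. So again $u(v,Q)\le0$.

Finally, $u(Q)\le(q-1)|Q|/2$. Delete $Q$ and apply induction. ∎

**Lemma 5.** For every $\delta>0$ there is $\zeta>0$ such that, for large $n$, if $\Phi_r(G)\ge(\theta-\zeta)n^2$ then $k\le\delta n^2$ or $N\le\delta n^2$.

*Proof.* Otherwise there is a sequence of graphs with $n\to\infty$, with $k,N>\delta n^2$, and with $\Phi_r(G)\ge\theta n^2-o(n^2)$.

By duality, there are edge weights $\omega\ge0$ of total $\nu^*(G)$ that give every $K_r$ weight at least 1. The weighting $u=1-\binom r2\omega$ is admissible, and
$$2e(G)-r\nu^*(G)=\theta n(n-1)+\frac2q\,u(V(G)).$$
Hence (HR) gives $u(V(G))\ge-o(n^2)$.

Put $\eta=1/(4r^2)$. As long as the remaining graph has an edge of weight greater than $r\eta$, remove the vertices of a nonempty clique $Q$ that maximizes $u(Q)+\eta|Q|$ subject to $|Q|\le q$. Comparison with that edge gives $u(Q)\ge\eta$. Let $B$ be the final remaining set, and let $N_B$ be its number of non-edges.

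Consider the pairs $(v,Q)$ where $v$ remains just after $Q$ is removed. Call such a pair *regular* if $|Q|=q$ and $v$ has exactly one non-neighbour in $Q$. Regular pairs satisfy $u(v,Q)\le0$ by (1). Every other pair satisfies $u(v,Q)\le-\eta$:

* if $v$ has a non-neighbour in $Q$, use (1);
* if it has none and $|Q|<q$, use maximality;
* if it has none and $|Q|=q$, use $u(v,Q)\le-u(Q)$.

On the edges of $G[B]$, the weighting $2u$ is admissible. Lemma 4 therefore gives $u(B)\le-(q-1)N_B/2+O(n)$. Since
$$u(V(G))=O(n)+\sum_{(v,Q)}u(v,Q)+u(B),$$
we conclude that
$$\sum_{(v,Q)}|u(v,Q)|=o(n^2),\qquad N_B=o(n^2),\qquad u(B)\ge-o(n^2).\tag{2}$$

As $N>\delta n^2$, it follows that $n-|B|=\Omega(n)$. All but $o(n^2)$ pairs are regular, so
$$e(G)\le\theta\binom n2+\binom{|B|}2+o(n^2).$$
As $k>\delta n^2$, it follows that $|B|=\Omega(n)$.

There are $\Omega(n)$ removed cliques, so one of them satisfies $\sum_{v\in B}|u(v,Q)|=o(n)$. Thus $u(v,Q)>-\eta$ for all but $o(n)$ vertices $v\in B$. For each such $v$ the pair $(v,Q)$ is regular, and all $q-1$ edges from $v$ to $Q$ have weight greater than $1-\eta$. By averaging, some vertex of $Q$ is joined by edges of weight at least $1/2$ to a set $S\subseteq B$ with $|S|\ge(1/2-o(1))|B|$.

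By admissibility, each $q$-clique in $S$ has weight at most $-q/2$. By (2), almost all $q$-subsets of $S$ are cliques. So the average weight of a pair in $S$ is at most $-1/(q-1)+o(1)$. Every other pair in $B$ has weight at most $r\eta=1/(4r)$. Therefore
$$u(B)\le\left(\frac1{4r}-\frac1{4(q-1)}+o(1)\right)\binom{|B|}2=-\Omega(n^2),$$
contradicting (2). ∎

## 4. Nearly complete graphs

We first need a precise form of a standard switching argument.

**Lemma 6.** Let $H$ be a graph, let $D\ge1$, and let $f:V(H)\to\{0,\dots,D\}$ have even sum at least $2D^2-2$. Call $v$ *heavy* if $d_H(v)+f(v)>D$. Suppose some $R\subseteq\overline H$ has $d_R\le f$, with equality at all heavy vertices. Then some $R\subseteq\overline H$ has $d_R=f$.

If there are no heavy vertices, the empty graph satisfies the hypothesis on $R$.

*Proof.* Choose $R$ as in the hypothesis with the most edges. The total deficiency $\sigma=\sum_v(f(v)-d_R(v))$ is even. Suppose $\sigma\ge2$.

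Let $\Gamma[v]$ denote the closed neighbourhood in $H\cup R$. Deficient vertices are pairwise adjacent in $H\cup R$, and each has $|\Gamma[v]|\le D$. Choose distinct deficient vertices $x,y$, or take $x=y$ if there is only one.

Every ordered edge $(a,b)$ of $R$ has $a\in\Gamma[x]$ or $b\in\Gamma[y]$. Otherwise we could replace $ab$ by $xa$ and $yb$. Both neighbourhoods contain all deficient vertices, so each of the two conditions holds for at most $D^2-\sigma$ ordered edges.

The resulting bound $2(D^2-\sigma)$ is not attained:

* if $x=y$, then $|\Gamma[x]|\le D-1$;
* if $xy\in H$, then $f(x)\le D-1$;
* if $xy\in R$, then $(x,y)$ is counted twice.

Hence $\sum f-\sigma<2D^2-2\sigma$, contradicting $\sum f\ge2D^2-2$. ∎

From now on $H=\overline G$. Define
$$J(G)=\sum_v\lfloor d_G(v)/q\rfloor,\qquad M=\sum_v\max(d_H(v)-1,0).$$

**Lemma 7.** There is $\delta_1>0$ such that, for large $n$ and $N\le\delta_1n^2$,
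$$0\le J(G)-r\nu(G)=O\big((1+\sqrt M)(1+M/n)\big).$$

*Proof.* Deleting the edges of a $K_r$ lowers $J$ by exactly $r$, which gives the lower bound. Deleting one edge lowers $J$ by at most 2. It therefore suffices to reach a $K_r$-decomposable graph by deleting copies of $K_r$, edges whose deletion preserves $J$, and $O((1+\sqrt M)(1+M/n))$ other edges.

Choose $c>0$ small in terms of $r$ and $\gamma$, and then $\delta_1$ small in terms of $c$. Implicit constants do not depend on $\delta_1$. Put $X=\{v:d_H(v)>cn\}$ and $W=V(G)\setminus X$. Then $|X|=O(M/n)=O(\sqrt M)$.

*Step 1.* Delete a maximal edge-disjoint family of copies of $K_r$ with exactly one vertex in $X$. Then delete all remaining edges meeting $X$.

*Step 2.* While some edge joins two vertices neither of whose degrees is divisible by $q$, delete it. This preserves $J$.

In these steps each vertex of $W$ loses at most $q|X|+q$ edges. If a nonempty set $I\subseteq W$ now spans no $K_q$, Turán's theorem bounds its average number of non-neighbours from below, giving
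$$\frac{|I|}{q-1}-1\le 1+\frac M{|I|}+q|X|+q.$$
Hence $|I|=O(1+\sqrt M)$.

For each $v\in X$, this applies to the vertices of $W$ joined to $v$ by edges outside the family of Step 1. So Step 1 deletes $O(|X|(1+\sqrt M))$ single edges, including those inside $X$. It also applies to the independent set $S$ of vertices whose current degree has nonzero residue $\rho(v)$ modulo $q$.

*Step 3.* While $\sum\rho\ge2$, choose $v,v'$ with positive residues, allowing $v=v'$ if $\rho(v)\ge2$. Find a $K_r$ on vertices of $W\setminus S$ not yet used in this step, containing a neighbour $a$ of $v$ and a different neighbour $b$ of $v'$. Delete $va$, $v'b$, and all edges of the clique except $ab$. Each clique vertex loses exactly $q$ edges, so $\sum\rho$ drops by 2. This step involves $O(1+\sqrt M)$ vertices and edges.

*Step 4.* Let $G'$ be the current graph on $W$, so that $\sum\rho\le1$. Choose $h\equiv J(G')\pmod r$ with $2r^2\le h<2r^2+r$. Find an $h$-clique containing the vertex of nonzero residue, if there is one. On this clique put $f=q+\rho$. Its sum is $2e(G')-q(J(G')-h)$, which is even.

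Lemma 6, applied to an empty graph with $D=r$, gives a subgraph of the clique with degrees $f$. Delete it. All remaining degrees are divisible by $q$, and their sum $q(J(G')-h)$ is divisible by $qr$. So the remaining graph is divisible.

Throughout, each vertex of $W$ has at most $2cn$ non-neighbours, and at most $cn$ vertices must be avoided. Thus all cliques in Steps 3 and 4 can be found greedily, and (D) decomposes the final graph on $W$. ∎

Now define
$$U=U(G)=J_n-r\nu(G),\qquad a(v)=\left\lceil\frac{d_H(v)-s}q\right\rceil\ge0,\qquad A=\sum_va(v).$$
Then $A=J_n-J(G)$, so $U\ge A$. Also $U\equiv j\pmod r$, and direct substitution gives
$$\Phi_r(G)=\theta n^2-\frac{q-1-s}{q}\,n+U-2N.\tag{3}$$
From $a(v)\le d_H(v)/(s+1)$ and $a(v)\le\lceil d_H(v)/2\rceil$ we obtain
$$A\le\frac{2N}{s+1},\qquad A\le2N-\frac M2.\tag{4}$$

Fix $0<\delta\le\min(\delta_1,1/(20q))$ so small that (Gy) holds with $\varepsilon=1/5$, and that the error in Lemma 7 is at most $M/4+C$ whenever $N\le\delta n^2$. Here $C=C(r)$. This is possible because $M\le2N$.

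Call $G$ *dense* if $N\le\delta n^2$. Dense graphs have $U\le A+M/4+C$. By (4), they satisfy
$$U-2N\le C-M/4,\qquad\text{and}\qquad U-2N\le C-N/2\ \text{ if }s\ge1.\tag{5}$$
In particular, if $G$ is dense and $U\ge2N$, then $\Delta(H)$ is bounded in terms of $r$, and so is $N$ when $s\ge1$. The next lemma applies to all such graphs.

**Lemma 8.** Fix $D_0$. Let $n$ be large and $\Delta(H)\le D_0$.

(a) If $s\ge1$ and $N\le D_0$, then $U<A+r$.

(b) If $s=0$, $U'\equiv j\pmod r$ and $U'\ge\max(2N,2r)$, then $U\le U'$.

(c) If $s=0$ and $2N<r$, then $U\le r+j$.

(d) If $s=j=0$ and $H$ has at most $r$ non-isolated vertices, then $U\le r$.

*Proof.* Let $b$ be a bounded nonnegative integer function on $V(G)$ with sum $U'\equiv j\pmod r$. Then
$$\sum_v(s+qb(v))=n(n-1)-q(J_n-U')$$
is even. If some $F\supseteq H$ has degrees $s+qb$, then $K_n-F$ is divisible. By (D) it decomposes into $(J_n-U')/r$ copies of $K_r$, so $U\le U'$. In (a) and (b) we find $F$ by applying Lemma 6 to $f=s+qb-d_H$.

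(a) Obtain $b$ from $a$ by adding 1 at fewer than $r$ vertices, so that its sum is $j$ modulo $r$. Then $f\ge0$ and $\sum f\ge n-2D_0$. The value $D=\max(s+qb)$ is bounded and leaves no heavy vertices, so Lemma 6 applies.

(b) We may take $U'$ minimal, so $U'<2N+3r$. If $U'>n$, obtain $b$ from $d_H$ by adding 1 at $U'-2N$ vertices. Then $f\ge b$, so $\sum f>n$, and we finish as in (a).

Suppose $U'\le n$. At most $A$ vertices of $H$ are non-isolated, so we may choose a set $Z$ of $U'-A$ isolated vertices. Put $b=a+\mathbf 1_Z$. Then $0\le f\le q$ and
$$\sum f=qU'-2N\ge(q-1)U'\ge2q^2-2.$$
Take $D=q$. A heavy vertex has $d_H(v)>q$, and hence $f(v)\le q-1\le d_H(v)-a(v)$. Since $|Z|\ge\sum_v(d_H(v)-a(v))$, we can join each heavy $v$ to its own $f(v)$ vertices of $Z$. So Lemma 6 applies.

(c) By the parity observation above, $q(r+j)$ is even. Let $F$ be the $q$-regular circulant on $r+j$ vertices with differences $\pm1,\dots,\pm\lfloor q/2\rfloor$, together with $(r+j)/2$ if $q$ is odd. The graph $H$ has at most $q$ non-isolated vertices, and each component has at most $\lfloor q/2\rfloor+1$ vertices. So its nontrivial components embed in disjoint intervals of $F$.

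(d) Take $F=K_r$. ∎

This also recovers the known value $\nu(K_n)=\kappa$, due to Caro and Yuster. If $s\ge1$ or $j=0$, then $U(K_n)=j$ by (a) or (D). If $s=0<j$, the uncovered edges of a maximum packing form a nonempty graph with degrees divisible by $q$ and degree sum $qU$. Hence $U\ge r$, and (c) gives $U(K_n)=r+j$.

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 1

(a) Suppose $r\nu(G)\le2k$, that is, $\Phi_r(G)\ge2t$. By Lemma 5, either $k\le\delta n^2$ or $G$ is dense. In the first case (Gy) gives $r\nu(G)\ge2.4k$. Thus $k=\nu(G)=0$, and $G=T$ by Turán's theorem.

If $G$ is dense, (3) and (5) force $s=q-1$, that is, $q\mid n$. Then (3) becomes
$$2k-r\nu(G)=U-2N.$$
So $U\ge2N$, and Lemma 8(a) gives $U\le A+q$.

Here $a(v)=\lfloor d_H(v)/q\rfloor$. If $A>0$, then $H$ has at least $q+1$ non-isolated vertices, each with $d_H(v)-a(v)\ge1$. This gives $2N\ge A+q+1>U$, a contradiction. Hence $A=0$, $U=j$ and $2N\le j$.

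Conversely, if $q\mid n$ and $2N\le j$, then $A=0$, and Lemma 8(a) gives $U=j$. This proves the stated equality. The bound $\nu(G)\ge\lfloor2k/r\rfloor$ follows because $j<r$.

(b) If $k\le\delta n^2$, use $r\nu(G)\ge2.4k$. If $k,N>\delta n^2$, Lemma 5 gives $r\nu(G)-2k\ge\zeta n^2-O(1)$.

If $G$ is dense, (3) and (5) give
$$r\nu(G)-2k\ge N/2-O(1).$$
For $s=0$ this uses $(q-1)n/q+M/4\ge(n+M)/4\ge N/2$. So (b) holds unless $N$ is bounded. In that case (a) shows that the integer $r\nu(G)-2k+j^*$ is nonnegative, and positive when $N>0$. Decreasing $c_r$ completes the proof. ∎

### Proof of Theorem 2

Put $i=\kappa-\nu(G)\ge0$. Then
$$\Phi_\lambda(G)=P+\lambda i-2N,\qquad U(G)=U(K_n)+ri.$$
The inequality $U\ge A$ and parts (d), (b), (a) of Lemma 8 give $i=1,2,1$ for the last three rows of the table, respectively. So the listed values are correct.

The number $m$ is the least size of a graph having $j+1$ vertices of degree at least $s+1$. Both lower bounds in its definition follow by summing these degrees. If $j\le s+1$, a clique on $j+1$ vertices with pendant edges attains it. Otherwise, take a graph on $j+1$ vertices with all degrees $s+1$, except possibly one degree $s$, and add a pendant edge if needed.

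Now let $G$ maximize $\Phi_\lambda$.

If $\lambda\ge r$, then $\Phi_r(G)\ge\Phi_\lambda(G)\ge2t$. By the proof of Theorem 1(a), either $G=T$ or $\nu(G)=\kappa$. In the latter case maximality forces $G=K_n$.

Suppose $\lambda<r$ and $G\ne K_n$. Comparison with $K_n$ gives
$$0<2N\le\lambda i<ri\le U.\tag{6}$$
Hence $\Phi_r(G)\ge\Phi_r(K_n)\ge\theta n^2-n$, and Lemma 5 applies.

If $k\le\delta n^2$, then $2N\ge n^2/q-n-2\delta n^2$, while $i\le n^2/(qr)$. So (6) gives $\lambda>5/2$. Comparison with $T$ gives $2k\ge\lambda\nu(G)$. Together with (Gy), this forces $k=\nu(G)=0$, so $G=T$.

Otherwise $G$ is dense, and (6) allows us to use Lemma 8.

**Case $s\ge1$.** Here $U=j+ri$. By Lemma 8(a), (4) and (6),
$$j+r(i-1)<A\le N<ri/2.$$
Thus $i=1$ and $N<r/2$. Consequently $A$ counts the vertices of $H$ of degree greater than $s$, and there are at least $j+1$ of them. So $m\le N<r/2$. Comparison with the last row forces $N=m$.

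**Case $s=0<j$.** Here $U=j+r(i+1)$. But $2N<ri$ gives $U\le j+ri$, by Lemma 8(c) if $i=1$ and by Lemma 8(b) if $i\ge2$. This is a contradiction.

**Case $s=j=0$.** Here $U=ri$, and $2N>r(i-1)$. The latter is trivial for $i=1$, follows from Lemma 8(d) for $i=2$, and follows from Lemma 8(b) for $i\ge3$.

If $r(i-1)$ is even, then
$$\lambda i-2N\le\lambda-2-(r-\lambda)(i-1).$$
Comparison with the third row forces $i=N=1$.

If $r(i-1)$ is odd, then $r$ is odd, $i\ge2$, and
$$\lambda i-2N\le2\lambda-r-1-(r-\lambda)(i-2).$$
Comparison with the fourth row forces $i=2$ and $2N=r+1$. By Lemma 8(d), $H$ has more than $r$ non-isolated vertices, so it is a matching.

No requirement on $n$ depended on $\lambda$. ∎

## 6. Proof of Theorem 3

Let $r=3$ and write $\ell(G)=e(G)-3\nu(G)$. We may assume that $n$ is large. On $[0,n/4]^2$ we have
$$n/2\le\partial\psi/\partial y\le n.\tag{7}$$
Taking $x=\sqrt N$ and $y=N/(2n)$ shows that $\Lambda\ge N^{3/2}/(2n)$.

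### Construction

Let $(x,y)$ attain $\Lambda$. We may assume $x\ge y$, since otherwise swapping them decreases $\psi$. In $K_n$, choose disjoint sets $I,Y$ of sizes $\lfloor x\rfloor,\lfloor y\rfloor$. Delete the edges inside $I$, and all edges meeting $Y$ except those going to $I$.

This deletes at most $\psi(\lfloor x\rfloor,\lfloor y\rfloor)\le N$ edges. Delete further edges, none between $I$ and $Y$, until exactly $N$ are missing. The $\Lambda-O(n)$ edges between $I$ and $Y$ lie in no triangle.

### Upper bound

Fix a small constant $c\in(0,1/100)$ such that every graph of large order $n'$ and minimum degree at least $(1-3c)n'$ has $\ell\le n'+8$. To see that $c$ exists, delete a suitable subset of a Hamilton path to make all degrees even. Then delete at most two 4-cycles to make the graph divisible, and apply (D).

Put $\varepsilon=c^2/100$, $\mu=\sqrt N$ and $\tau=\mu/n\le\sqrt{\delta_0}$, where $\delta_0$ is sufficiently small in terms of $c$. Let $X=\{v:d_H(v)>cn\}$ and $W=V(G)\setminus X$. Then
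$$|X|\le2\tau\mu/c\le\varepsilon\mu/10.\tag{8}$$

**Building a packing.** Take a largest family $\mathcal P$ of edge-disjoint triangles with exactly one vertex in $X$. For $v\in X$, let $m_v$ count the triangles of $\mathcal P$ at $v$. Let $I_v\subseteq W$ consist of the vertices joined to $v$ by unused edges.

Put $Y=\{v\in X:|I_v|\ge\varepsilon\mu\}$, $y=|Y|$ and $z=|X\setminus Y|$. Let $x$ be the average of $|I_v|$ over $Y$, with $x=0$ if $Y$ is empty.

Call an edge $vv'$ inside $Y$ *good* if $|I_v\cap I_{v'}|\ge2y$, and *bad* otherwise. Let $g$ and $b$ be the numbers of good and bad edges. Greedily extend the packing by putting each good edge in a triangle whose third vertex lies in $I_v\cap I_{v'}$.

Each vertex of $W$ has lost at most $|X|$ edges inside $W$. By the choice of $c$, all but $O(n)$ remaining edges inside $W$ can be packed. Therefore
$$\ell(G)\le L+O(n),\qquad L:=xy-2g+b+2\varepsilon\mu z.$$

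Suppose for a contradiction that $L>\Lambda+n$. Then
$$\tau\mu^2/2<L\le|X|(x+3\varepsilon\mu).$$
By (8), this gives $\mu>0$ and $x\ge c\mu/5$. In particular $y\ge1$.

**Counting non-edges inside $W$.** Call a pair in $W$ *blocked* if it is a non-edge or is used by $\mathcal P$. Let $\beta(w)$ be one plus the number of blocked pairs at $w$.

By maximality, every pair in $I_v$ is blocked. Moreover, for each $vaa'\in\mathcal P$, one of $a,a'$ has at most one unblocked pair to $I_v$. Otherwise we could replace $vaa'$ by two triangles $vaw$ and $va'w'$ with distinct $w,w'\in I_v$. Thus, for $v\in Y$,
$$\sum_{w\in I_v}\beta(w)\ge|I_v|^2+m_v(|I_v|-1)\ge|I_v|^2+4ym_v.\tag{9}$$

Let $S=\bigcup_{v\in Y}I_v$, and let $p(w)$ count the vertices $v\in Y$ with $w\in I_v$. Each $w\in S$ lies in at most $y-p(w)+z$ triangles of $\mathcal P$, and has $\beta(w)\ge\varepsilon\mu\ge2y$. Hence
$$
\begin{aligned}
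d_{H[W]}(w)+1+z&\ge\beta(w)-(y-p(w))\\
&=\frac{p(w)\beta(w)}y+(y-p(w))\left(\frac{\beta(w)}y-1\right)\\
&\ge\frac{p(w)\beta(w)}y+\frac{\varepsilon\mu}{2y^2}\,p(w)(y-p(w)).
\end{aligned}\tag{10}
$$
The first line and (8) also give $d_{H[W]}(w)\ge\varepsilon\mu/2$. It follows that
$$x\le|S|\le4\mu/\varepsilon\le cn/4.$$

By the definition of a bad edge,
$$\sum_{w\in S}p(w)(y-p(w))=\sum_{\{v,v'\}\subseteq Y}|I_v\triangle I_{v'}|\ge b(2\varepsilon\mu-4y)\ge b\varepsilon\mu.$$
Sum (10) over $S$, and apply (9) and Cauchy–Schwarz. This gives
$$e(H[W])\ge\frac{x^2}2+2\sum_{v\in Y}m_v+\frac{\varepsilon^2\mu^2}{4y^2}\,b-\frac{(1+z)|S|}2.$$

**Counting the other non-edges.** There are

* exactly $y(n-y-z-x)-2\sum_{v\in Y}m_v$ between $Y$ and $W$;
* exactly $\binom y2-g-b$ inside $Y$;
* at least $z(cn-|X|)$ between $X\setminus Y$ and $W$.

Adding the four counts gives
$$N\ge\psi(x,y)-g-n+\left(\frac{\varepsilon^2\mu^2}{4y^2}-1\right)b+\frac{cn}2z.$$
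By (8) and the smallness of $\tau$, the coefficient of $b$ is at least
$$\frac{\varepsilon^2c^2}{16\tau^2}-1\ge\frac5{c\tau}\ge\frac nx.$$
Also $2\varepsilon\mu n/x\le cn/10$. Hence
$$N\ge\psi(x,y)-g-n+\frac nx\,(b+2\varepsilon\mu z).\tag{11}$$

Finally, put
$$y'=\frac{L-n}{x}=y+\frac{b+2\varepsilon\mu z}{x}-\frac{2g+n}{x}.$$
Then $0<y'\le2|X|\le n/4$. By (7), the mean value theorem, $x\le n/2$ and (11),
$$\psi(x,y')\le\psi(x,y)+\frac nx\,(b+2\varepsilon\mu z)-(2g+n)\le N.$$
So $L-n=xy'\le\Lambda$, a contradiction. Therefore $\ell(G)\le\Lambda+O(n)$. ∎

## References

1. J. Balogh and M. C. Wigal, *Packing edge disjoint cliques in graphs*, 2025.
2. B. Barber, D. Kühn, A. Lo and D. Osthus, *Edge-decompositions of graphs with high minimum degree*, Adv. Math. 288 (2016).
3. A. Blumenthal, B. Lidický, Y. Pehova, F. Pfender, O. Pikhurko and J. Volec, *Sharp bounds for decomposing graphs into edges and triangles*, Combin. Probab. Comput. 30 (2021).
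4. E. Győri, *On the number of edge disjoint cliques in graphs of given size*, Combinatorica 11 (1991).
5. P. Haxell and V. Rödl, *Integer and fractional packings in dense graphs*, Combinatorica 21 (2001).
6. D. Král', B. Lidický, T. Martins and Y. Pehova, *Decomposing graphs into edges and triangles*, Combin. Probab. Comput. 28 (2019).
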